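\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Homomorphisms of plain sheaves]
{A short proof that homomorphisms of plain sheaves are plain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one page proof of Masagutov's theorem that over $\bC^m$,
$1\le m<\infty$, any homomorphism between sheaves, or modules, of Banach space
valued holomorphic germs is multiplication by a holomorphic operator function.
The proof tests the homomorphism on a single power series with gaps, and needs
neither Baire's theorem nor the uniform boundedness principle. Combined with an
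algebraic splitting, it also gives his lifting theorem for finite modules of
positive depth. Finally, an example shows that the first theorem fails over
every infinite dimensional Banach space.
\end{abstract}

\maketitle

\section{Introduction}
In the theory of cohesive sheaves of Lempert and Patyi \cite{LP}, the role of
free sheaves of finite rank is taken over by the \emph{plain} sheaves $\cO^E$,
whose sections are the holomorphic functions with values in a complex Banach
space $E$. A homomorphism between free sheaves of finite rank is a holomorphic
matrix. The counterpart of such a matrix is a holomorphic function $\Phi$ with
values in $\Hom(E,F)$, the Banach space of bounded operators from $E$ to another
Banach space $F$. The homomorphism $\cO^E\to\cO^F$, $e\mapsto\Phi e$, is again
called \emph{plain}, and so is the homomorphism $\cO^E_\zeta\to\cO^F_\zeta$ of
stalks defined by a germ $\Phi\in\cO_\zeta^{\Hom(E,F)}$.

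Masagutov \cite{Mas} discovered that there are no other homomorphisms, even if
no continuity is assumed. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm_sheaf}
Let $E,F$ be Banach spaces and $\Omega$ an open subset of $\bC^m$, where
$1\le m<\infty$. For any $\cO$-homomorphism $\phi:\cO^E\to\cO^F$ over $\Omega$
there is a holomorphic $\Phi:\Omega\to\Hom(E,F)$ that induces $\phi$.
\end{theorem}

As in \cite{Mas}, this will follow from the version for stalks, which is
credited there to an observation of Lempert:

\begin{theorem}\label{thm_stalk}
Let $E,F$ be Banach spaces and $\zeta\in\bC^m$, where $1\le m<\infty$. For any
$\cO_\zeta$-homomorphism $\phi:\cO^E_\zeta\to\cO^F_\zeta$ there is a germ
$\Phi\in\cO_\zeta^{\Hom(E,F)}$ that induces $\phi$.
\end{theorem}

The values of $\phi$ on constant germs dictate the Taylor coefficients of
$\Phi$, as linear maps $E\to F$. What has to be shown is that these maps are
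bounded and that their norms grow at most exponentially. The proof in
\cite[Section 3]{Mas}, the only one we know of, does this in four stages. A
gliding hump argument, inside an induction on the degree, gives boundedness; the
equivalence of strong and norm holomorphy turns the homogeneous components into
operator valued polynomials; the uniform boundedness principle controls their
growth along each line; and Baire's theorem, with polarization, makes this
control uniform.

Here all four stages are replaced by one gliding hump, aimed directly at the
exponential estimate. The point is that this estimate is insensitive to a shift
of degrees: if it fails, it still fails after multiplication by a power of
$z_1$, however high. Witnesses of the failure can therefore be placed in one
series, so far apart that the later ones have no effect on the coefficients made
large by the earlier ones. No error terms arise, and the only inequalities
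needed are Cauchy's estimates and the triangle inequality.

Two ingredients are retained from \cite{Mas}: testing $\phi$ on a series in one
variable whose coefficients are recursively chosen unit vectors, and the easy
passage from constant germs to all germs. Making the tail of a series highly
divisible, so that a possibly discontinuous homomorphism can be applied to it,
is an old device, used for instance by Specker \cite{Sp}. The choice of signs
that we use is borrowed from Sokal's proof of the uniform boundedness principle
\cite{So}.

Our estimate uses only that $\phi$ is $\bC$-linear and commutes with
multiplication by one coordinate. Because of this it also shortens the proof of
the second structure theorem of \cite{Mas}. Recall that a finite
$\cO_\zeta$-module has \emph{positive depth} if the maximal ideal
$\fm_\zeta\subset\cO_\zeta$ annihilates none of its nonzero elements.

\begin{theorem}\label{thm_lift}
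Let $E$ be a Banach space, $\zeta\in\bC^m$, and $p:\cO^n_\zeta\to M$ an
epimorphism onto an $\cO_\zeta$-module of positive depth. For any
$\cO_\zeta$-homomorphism $\phi:\cO^E_\zeta\to M$ there is a plain
$\psi:\cO^E_\zeta\to\cO^n_\zeta$ such that $\phi=p\psi$.
\end{theorem}

Theorems \ref{thm_sheaf} and \ref{thm_stalk} are proved in full in Section
\ref{sec_plain}, and Theorem \ref{thm_lift} in Sections \ref{sec_split} and
\ref{sec_lift}. It is asked in \cite{Mas} whether the base $\bC^m$ in Theorem
\ref{thm_sheaf} can be an infinite dimensional Banach space. Patyi
\cite[Proposition 3.1]{Pa} had shown that over a space with a Schauder basis the
sequentially continuous homomorphisms are plain. In Section \ref{sec_infinite}
we answer the question with an example, which we have not seen elsewhere:

\begin{proposition}\label{prop_example}
Over any infinite dimensional Banach space $X$ there is an $\cO$-homomorphism
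$\cO^X\to\cO$ that is not plain on any stalk.
\end{proposition}

\section{Background}
We refer to \cite{Mu} for holomorphic functions with values in a Banach space
$G$, and identify a germ at $0\in\bC^m$ with its Taylor series. By Cauchy's
estimates in one direction and comparison with a geometric series in the other,
a formal series $\sum_J f_Jz^J$, $f_J\in G$, belongs to $\cO^G_0$ if and only if
there is a $C\ge1$ such that
\begin{equation}\label{eq_cauchy}
  \|f_J\|\le C^{|J|+1}\qquad\text{for all multi-indices }J.
\end{equation}
Here $|J|$ is the degree of the monomial $z^J$. A vector $v\in G$ will also
stand for the constant function, or germ, with value $v$. We abbreviate $\fm_0$
to $\fm$.

Apart from the identity theorem, this is all that Section \ref{sec_plain}
requires. For Theorem \ref{thm_lift} we also need three textbook facts. Write
$R_k=\bC\{z_1,\dots,z_k\}$ for the ring of convergent power series in the first
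$k$ variables. Thus $R_1\subset\dots\subset R_m=\cO_0$ are Noetherian local
domains, and $R_1$ is a principal ideal domain.
\begin{enumerate}[(a)]
\item If $h\in R_m$ and $h(0,\dots,0,z_m)\not\equiv0$, then $R_m/hR_m$ is a
finite $R_{m-1}$-module (Weierstrass division, see \cite[Chapter 2]{GR}).
\item If $M$ is a finite $R_m$-module, then $\bigcap_k\fm^kM=0$ (Krull's
theorem, \cite[Corollary 5.4]{Ei}).
\item The zerodivisors on a finite $R_m$-module $M\neq0$ form a finite union of
ideals, each the annihilator of a nonzero element of $M$
(\cite[Theorem 3.1]{Ei}).
\end{enumerate}

\section{Homomorphisms of Plain Modules and Sheaves}\label{sec_plain}
All the analysis is contained in the first lemma.

\begin{lemma}\label{lem_main}
Let $m\ge1$, and let $\phi:\cO^E_0\to\cO^F_0$ be a $\bC$-linear map such that
$\phi(z_1e)=z_1\phi(e)$ for all $e\in\cO^E_0$. Then there is a
$\Phi\in\cO_0^{\Hom(E,F)}$ such that $\phi(v)=\Phi v$ for all $v\in E$.
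\end{lemma}

\begin{proof}
Define linear maps $A_J:E\to F$ by $\phi(v)=\sum_J(A_Jv)z^J$. It suffices to
find a $C\ge1$ such that
\begin{equation}\label{eq_goal}
  \|A_Jv\|\le C^{|J|+1}\qquad\text{for all $J$ and all unit vectors }v\in E,
\end{equation}
since then the $A_J$ are bounded, and $\Phi=\sum_JA_Jz^J$ converges by
\eqref{eq_cauchy}.

Suppose there is no such $C$. We choose integers $1=n_1<n_2<\cdots$ and unit
vectors $v_1,v_2,\ldots$ recursively. Given $n_1,\dots,n_k$ and
$v_1,\dots,v_{k-1}$, the failure of \eqref{eq_goal} for $C=k^{n_k}$ provides a
multi-index $J_k$ and a unit vector $v_k$ with
\[
  \|A_{J_k}v_k\|>k^{n_k(|J_k|+1)}\ge k^{d_k},
  \qquad\text{where }d_k=n_k+|J_k|.
\]
Let $c_k$ be the coefficient of the monomial $z_1^{n_k}z^{J_k}$, of degree
$d_k$, in $\sum_{i\le k}z_1^{n_i}\phi(v_i)$. Thus $c_k=b+a$, where $b$ comes
from the terms with $i<k$, and $a=A_{J_k}v_k$. As $\|b+a\|+\|b-a\|\ge2\|a\|$,
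upon replacing $v_k$ by $-v_k$ if necessary we have
\[
  \|c_k\|>k^{d_k}.
\]
Put $n_{k+1}=d_k+1$ and continue.

The series $e=\sum_iv_iz_1^{n_i}$ and $g_k=\sum_{i>k}v_iz_1^{n_i-n_{k+1}}$
converge for $|z_1|<1$, and the hypothesis on $\phi$ gives, for every $k$,
\[
  \phi(e)=\sum_{i\le k}z_1^{n_i}\phi(v_i)+z_1^{d_k+1}\phi(g_k).
\]
The last term contains no monomial of degree $d_k$. Hence $c_k$ is a Taylor
coefficient of $\phi(e)$, of degree $d_k\ge1$. By \eqref{eq_cauchy}, applied to
$\phi(e)$, there is a $C\geq1$ such that $k^{d_k}<C^{d_k+1}\le C^{2d_k}$. That
is, $k<C^2$ for all $k$, which is absurd.
\end{proof}

The second lemma is essentially \cite[Lemma 3.4]{Mas}; we include its proof.

\begin{lemma}\label{lem_const}
Let $M$ be an $\cO_0$-module with $\bigcap_k\fm^kM=0$. Two
$\cO_0$-homomorphisms $\cO^E_0\to M$ that agree on constant germs are equal.
\end{lemma}

\begin{proof}
Let $\theta$ be their difference, $e\in\cO^E_0$, and $k\ge1$. Grouping the terms
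of the Taylor series, we can write
\[
  e=\sum_{|J|<k}z^Je_J+\sum_{|J|=k}z^Jg_J,
  \qquad e_J\in E,\quad g_J\in\cO^E_0.
\]
Then $\theta(e)=\sum_{|J|=k}z^J\theta(g_J)\in\fm^kM$. Since $k$ is arbitrary,
$\theta(e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stalk}]
Translate $\zeta$ to $0$. By Lemma \ref{lem_main}, $\phi$ agrees with a plain
homomorphism on constant germs. Elements of $\fm^k\cO^F_0$ have no terms of
degree less than $k$, so $\bigcap_k\fm^k\cO^F_0=0$, and the two homomorphisms
are equal by Lemma \ref{lem_const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sheaf}]
The image $\phi(v)$ of a constant section $v\in E$ is a holomorphic function
$\Omega\to F$. Define linear maps $\Phi(z):E\to F$ by $\Phi(z)v=\phi(v)(z)$.
Given $\zeta\in\Omega$, Theorem \ref{thm_stalk} provides a ball
$B\subset\Omega$ about $\zeta$ and a holomorphic $\Psi:B\to\Hom(E,F)$ that
induces $\phi$ on $\cO^E_\zeta$. For each $v$ the functions $\Psi v$ and
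$\phi(v)$ have the same germ at $\zeta$, hence coincide on $B$. So
$\Phi|_B=\Psi$. It follows that $\Phi$ is a holomorphic map
$\Omega\to\Hom(E,F)$, and that it induces $\phi$ on every stalk.
\end{proof}

\section{A Splitting Lemma}\label{sec_split}
The epimorphism $p$ of Theorem \ref{thm_lift} need not have an $\cO_0$-linear
right inverse. But to apply Lemma \ref{lem_main} an $R_1$-linear one is enough,
and finding it is a matter of algebra, in which Banach spaces play no part. We
claim no novelty for the next lemma. Linear splittings of this sort are familiar
from the division theorem of Grauert and Hironaka, see \cite{Ga}. The induction
below follows the pattern of the flatness criterion of Adamus, Bierstone and
Milman \cite{ABM}; a reduction to torsion modules, followed by Weierstrass
division, is also used in \cite[Sections 4 and 5]{Mas}.

\begin{lemma}\label{lem_split}
Let $m\ge1$, and let $M$ be a finite $R_m$-module on which multiplication by
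$z_1$ is injective. Then every epimorphism $p:N\to M$ of $R_m$-modules, with $N$
not necessarily finite, has an $R_1$-linear right inverse.
\end{lemma}

\begin{proof}
We use induction on $m$. When $m=1$, every nonzero element of $R_1$ is a unit
times a power of $z_1$. So $M$ is torsion free, hence free, and the claim
follows.

Let $m\ge2$, and identify $R_m/z_1R_m$ with $S=\bC\{z_2,\dots,z_m\}$. Take
generators $u_1,\dots,u_s$ of $M$, numbered so that among their classes in
$M/z_1M$ the first $r\ge0$ form a maximal $S$-linearly independent subfamily.
Let $L\subset M$ be the submodule generated by $u_1,\dots,u_r$, let $Q=M/L$, and
write $\bar w\in Q$ for the class of $w\in M$. Independence means that for
$a_i\in R_m$
\begin{equation}\label{eq_indep}
  \sum_{i\le r}a_iu_i\in z_1M\quad\text{implies}\quad
  a_1,\dots,a_r\in z_1R_m.
\end{equation}
Since $z_1$ can be cancelled in $M$, \eqref{eq_indep} has two consequences.
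First, a relation $\sum_{i\le r}a_iu_i=0$ can be divided by $z_1$ indefinitely,
so it is trivial, and $L$ is free. Second, $z_1w\in L$ implies $w\in L$, so
multiplication by $z_1$ is injective on $Q$.

By maximality, each $u_j$ is multiplied into $L+z_1M$ by some nonzero element of
$S$. Let $g\neq0$ be the product of these elements. Then
$g\bar u_i=z_1\sum_jb_{ij}\bar u_j$ with some $b_{ij}\in R_m$, $1\le i,j\le s$,
and by Cramer's rule
\[
  h=\det(g\delta_{ij}-z_1b_{ij})
\]
annihilates $Q$. We have $h(0,z_2,\dots,z_m)=g^s\not\equiv0$. After a linear
change of $z_2,\dots,z_m$, which does not affect $R_1$, we can assume
$h(0,\dots,0,z_m)\not\equiv0$. By fact (a), $Q$ is then a finite
$R_{m-1}$-module.

The inductive hypothesis now gives an $R_1$-linear right inverse
$\alpha:Q\to N$ of the composition $N\to M\to Q$. As $L$ is free, there is also
a homomorphism $\beta:L\to N$ with $p\beta=\id_L$. For $w\in M$ we have
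$w-p\alpha(\bar w)\in L$, and
\[
  \sigma(w)=\alpha(\bar w)+\beta\bigl(w-p\alpha(\bar w)\bigr)
\]
defines an $R_1$-linear map with $p\sigma=\id_M$.
\end{proof}

\section{The Proof of Theorem \ref{thm_lift}}\label{sec_lift}
We can assume $\zeta=0$ and $M\ne0$; positive depth then forces $m\ge1$. None of
the ideals in fact (c) contains $\fm$, so each meets the space of linear forms
on $\bC^m$ in a proper subspace. Finitely many proper subspaces cannot cover a
complex vector space. Hence some nonzero linear form is a nonzerodivisor on $M$,
and we choose coordinates in which this form is $z_1$.

Let $\sigma:M\to\cO^n_0$ be an $R_1$-linear right inverse of $p$, as in Lemma
\ref{lem_split}. The map $\sigma\phi:\cO^E_0\to\cO^n_0$ is $\bC$-linear and
commutes with multiplication by $z_1$. By Lemma \ref{lem_main} it agrees on
constant germs with a plain homomorphism $\psi:\cO^E_0\to\cO^n_0$. Therefore the
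$\cO_0$-homomorphisms $p\psi$ and $p\sigma\phi=\phi$ agree on constant germs,
and by fact (b) and Lemma \ref{lem_const} they are equal. \qed

\section{An Infinite Dimensional Example}\label{sec_infinite}
Lemma \ref{lem_const} relies on there being only finitely many monomials of each
degree. Over an infinite dimensional base a nonzero homomorphism can annihilate
the constants, because a first order differential operator can be $\cO$-linear.

\begin{proof}[Proof of Proposition \ref{prop_example}]
An operator in $\Hom(X,X)$ at distance less than $1$ from $\id_X$ is invertible,
and so has infinite rank. By the Hahn--Banach theorem there is therefore a
continuous linear form $\tau$ on $\Hom(X,X)$ that vanishes on operators of
finite rank and satisfies $\tau(\id_X)=1$.

If $U\subset X$ is open and $e:U\to X$ is holomorphic, then so is its Fr\'echet
derivative $De:U\to\Hom(X,X)$, see \cite{Mu}. Thus $\phi(e)=\tau\circ De$
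defines a $\bC$-linear map of sheaves $\cO^X\to\cO$. For holomorphic
$f:U\to\bC$ and $x\in U$,
\[
  D(fe)(x)\xi=f(x)De(x)\xi+\bigl(Df(x)\xi\bigr)e(x),\qquad\xi\in X.
\]
As a function of $\xi$, the last term is an operator of rank at most $1$, which
$\tau$ annihilates. Hence $\phi(fe)=f\phi(e)$, and $\phi$ is an
$\cO$-homomorphism.

Suppose a holomorphic $\Phi$, defined on a ball about $\zeta\in X$, induced
$\phi$ on $\cO^X_\zeta$. Since $\phi$ annihilates constants, the identity
theorem would give $\Phi v=0$ for every $v\in X$, that is, $\Phi=0$. But $\phi$
maps the germ of $e(x)=x$ to $1$.
\end{proof}

\end{document}
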